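\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of global well-posedness in the energy space\\[1mm]
for the Benjamin-Ono equation on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.4cm
\noindent{\bf Abstract.} {\small We give a short, self-contained proof of
Molinet's theorem: the Benjamin-Ono equation is globally well-posed in $H^s(\T)$
for $s\ge 1/2$, and its flow-map is Lipschitz on bounded sets of mean zero data.
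We apply Tao's gauge to the positive frequency part of the solution. The new
unknown solves a Schr\"odinger equation whose nonlinearity is estimated at fixed
time by the Cauchy-Schwarz inequality, and the theorem follows from Zygmund's
$L^4$ inequality and Gronwall's lemma.}

\section{Introduction, main result and notations}
\subsection{Introduction}
We consider real-valued solutions of the Cauchy problem
\begin{equation}\tag{BO}
\partial_t u+\Hil\partial_x^2u-u\,\partial_xu=0,\qquad u(0,\cdot)=u_0,
\qquad (t,x)\in\R\times\T ,
\end{equation}
where $\T=\R/2\pi\Z$ and the Hilbert transform $\Hil$ has symbol
$-i\,\mathrm{sgn}(n)$. Benjamin \cite{Be} and Ono \cite{On} introduced this
equation to describe internal waves in deep water. Its Hamiltonian and its
momentum together control the $H^{1/2}$ norm, so $H^{1/2}(\T)$ is called the
energy space.

Energy methods give global well-posedness for $s>3/2$ (cf.\ \cite{Io},
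\cite{ABFS}). Tao \cite{Ta} reached $H^1(\R)$ by means of a gauge transform,
which Molinet and Ribaud \cite{MR} adapted to $H^1(\T)$. Molinet then combined
the gauge with Bourgain spaces to treat $H^{1/2}(\T)$ in \cite{M1} and $L^2(\T)$
in \cite{M2}. Molinet and Pilod \cite{MP} simplified this approach, still in
Bourgain spaces, and proved uniqueness in $L^\infty(0,T;H^{1/2}(\T))$. On the
line, Ifrim and Tataru \cite{IT} replaced Bourgain spaces by a paradifferential
normal form and gauge, together with Strichartz and bilinear estimates and a
bootstrap on frequency envelopes. Kishimoto \cite{Ki} and Mo\c{s}incat and Pilod
\cite{MoP} lowered the threshold for unconditional uniqueness by two normal form
reductions of the gauged equation. Finally, complete integrability yields
well-posedness for all $s>-1/2$, either through Birkhoff coordinates (\cite{GK},
\cite{GKT1}) or through commuting flows (\cite{KLV}). It also yields an explicit
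formula for the solution (\cite{Ge}).

The purpose of this note is to prove the main theorem of \cite{M1}, Lipschitz
bound included, by elementary means. We use no estimate in Bourgain spaces, no
Littlewood-Paley decomposition or resonance analysis, no rescaling or bootstrap,
and no integrability. We do not even need the existence of smooth solutions.
Only textbook facts are taken for granted, such as the Sobolev embedding, the
Arzel\`a-Ascoli theorem and Gronwall's lemma.

\subsection{Notations}
The measure on $\T$ has total mass one, and $\jb n=(1+n^2)^{1/2}$. The norm of
$H^r=H^r(\T)$ is $\|f\|_r=\|\jb n^r\hat f(n)\|_{\ell^2}$, and $\dot H^r$ is the
subspace of real functions with mean zero. We write $P_+$, $P_-$, $P_0$ and
$\Pi_K$ for the projections on the frequencies $n>0$, $n<0$, $n=0$ and
$|n|\le K$, and we set
\[
Q=1-P_+,\qquad f^\pm=P_\pm f,\qquad \tau_yf=f(\cdot+y).
\]
If $u\in\dot H^r$, then $u^-=\overline{u^+}$ and $u=u^++u^-$, and
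$\partial_x^{-1}u$ denotes the mean zero primitive of $u$. For a Banach space $B$
and $t>0$, we abbreviate $L^p(0,t;B)$ to $L^p_tB$ and $C([0,t];B)$ to $C_tB$.

The free group $V(t)$ has symbol $e^{-in|n|t}$. It is unitary on each $H^r$. The
space $X^{1/2,0}_T$ appears only in the statement of the theorem. It consists of
the restrictions to $[0,T]$ of the functions $f$ with
$V(-t)f(t)\in H^{1/2}(\R;L^2)$.

A \emph{solution} on $[0,T]$ is a real function $u\in L^\infty_TH^{1/2}$ that
satisfies the equation in the sense of distributions. Since $H^{1/3}\subset L^4$,
we have $u_t\in L^\infty_TH^{-3/2}$. By interpolation $u\in C_TH^{1/3}$, and so
$u^2\in C_TL^2$. In particular $u(0)$ is defined, the Fourier coefficients of $u$
are $C^1$ in time, and $P_0u$ is constant. By Fatou's lemma,
$\|u(t)\|_s\le\|u\|_{L^\infty_TH^s}$ for \emph{every} $t\in[0,T]$.

\subsection{Main result}
\begin{theorem}[Molinet \cite{M1}]\label{main}
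Let $s\ge1/2$ and let $u_0\in H^s(\T)$ be real. Then {\rm(BO)} has a global
solution $u\in C_b(\R;H^{1/2})$ such that, for every $T>0$,
\[
u\in C([0,T];H^s)\cap X^{1/2,0}_T .
\]
It is the only solution in $L^\infty_TH^{1/2}$ with initial value $u_0$. The map
$u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$. It is Lipschitz on
every bounded set of data with a common mean value, and in particular on every
bounded subset of $\dot H^s$.
\end{theorem}

\begin{rem}
The uniqueness class is that of \cite{MP}, which contains the one in \cite{M1}.
Only the proof is new here. It does not cover the lower regularities treated in
\cite{M2}, \cite{GKT1} and \cite{KLV}.
\end{rem}

Replacing $u$ by $2u$, we work from now on with the equation
\begin{equation}\label{bo}
u_t+\Hil u_{xx}=\partial_x(u^2).
\end{equation}
Suppose that $u$ has mean zero and let $g=e^{-i\partial_x^{-1}u}$. Tao's unknown
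is $w=\partial_xP_+g=-iP_+(gu)$. The nonlinearity in its equation is
$-2\partial_xP_+(g\,u^-_x)$, which loses a derivative. In \cite{M1} and \cite{MP}
that derivative is recovered in Bourgain spaces. We use instead
\[
v=P_+(g\,u^+)=iw-P_+(g\,u^-).
\]
Apart from a scalar multiple of $v$, the nonlinearity in the equation for $v$ is
the single term $-2P_+(g\,\partial_xP_-|u^+|^2)$. Here $g$ always carries the
highest frequency, and $g$ is one derivative smoother than $u$. The Cauchy-Schwarz
inequality therefore bounds this term in $H^s$ by
$\|g\|_{s+1}\|\,|u^+|^2\|_{1/2}$. The only remaining obstacle is that $H^{1/2}$
is not an algebra. It is removed by a bound on $u^+$ in $L^2_TL^\infty$, which
follows from the same equation read in $H^{1/3}$.

Several of these ideas come from earlier work. The gauge is due to Tao \cite{Ta},
and its periodic form to \cite{MR} and \cite{M1}. The passage from $w$ to $v$ is
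a normal form correction, and in this respect the closest work is \cite{IT}.
There, as in \cite{BP}, dyadic pieces of $u^+$ are multiplied by truncated
gauges. Our point is that, without any truncation, the error terms add up to the
exact identity \eqref{eqv}, which we have not found in the literature. The
smoothing effect of the Hankel operators $h\mapsto P_+(fP_-h)$ is used in
\cite{Ta}, \cite{M1} and \cite{GKT2}. We justify the gauge transform for rough
solutions as in \cite{Ki}. The reduction to mean zero and the interpolation that
gives $u\in X^{1/2,0}_T$ follow \cite{M1}. Deducing higher regularity from a
Lipschitz bound is a classical device, in the spirit of \cite{Tar}.

\medskip
\noindent{\it Plan of the paper.} Section 2 lists the linear and bilinear
estimates. Section 3 contains the equation for $v$ and the nonlinear estimates,
all of which hold at fixed time. We construct solutions in Section 4, compare two
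solutions in Section 5, and conclude in Section 6. The estimates of Section 2 are
classical, and the appendix gives their short proofs.

\section{Linear and bilinear estimates}
If $f\in C_TL^2$ solves $f_t+\Hil f_{xx}=G$ with $f(0)\in H^r$ and
$G\in L^1_TH^r$, then Duhamel's formula gives
\begin{equation}\label{energy}
f\in C_TH^r,\qquad \|f(t)\|_r\le\|f(0)\|_r+\|G\|_{L^1_tH^r}.
\end{equation}
When $f=P_+f$, the equation reads $f_t-if_{xx}=G$. Dispersion enters only through
the following consequence of Zygmund's inequality \cite{Zy}.

\begin{lem}\label{lemS}
Let $f=P_+f\in C_TL^2$ solve $f_t-if_{xx}=G$. Then, for $0<t\le T$,
\begin{equation}\label{str}
\|f\|_{L^2_tL^\infty}\le C_T\bigl(\|f(0)\|_{1/3}+\|G\|_{L^1_tH^{1/3}}\bigr).
\end{equation}
\end{lem}

By Parseval's identity, for $r\in\R$ and $0<\theta<1$,
\begin{equation}\label{diff}
\int_\R\|\tau_yf-f\|_r^2\,\frac{dy}{|y|^{1+2\theta}}
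=c_\theta\sum_n\jb n^{2r}|n|^{2\theta}|\hat f(n)|^2,\qquad 0<c_\theta<\infty .
\end{equation}
We also need three bilinear estimates.

\begin{lem}\label{lemP}
We have
\begin{align}
\|fh\|_c&\lesssim\|f\|_a\|h\|_b
\qquad\text{if } a,b\ge c\ge0\text{ and } a+b>c+\tfrac12,\label{prod}\\
\|fh\|_{1/2}&\lesssim\|f\|_{L^\infty}\|h\|_{1/2}+\|f\|_{1/2}\|h\|_{L^\infty},
\label{moser}\\
\|P_+(fh^-)\|_a+\|Q(fh^+)\|_a&\lesssim\|f\|_{a+b+1/2}\|h\|_{-b}
\qquad\text{if } a,b\ge0.\label{hankel}
\end{align}
\end{lem}

By \eqref{prod}, $H^{r+1}$ is a Banach algebra for $r\ge0$. Expanding the
exponential in a power series, we see that
\begin{equation}\label{exp}
u\mapsto e^{-i\partial_x^{-1}u}\ \text{ is bounded and Lipschitz from each ball
of $\dot H^r$ to $H^{r+1}$, for } r\ge0 .
\end{equation}

\section{Gauge transform and nonlinear estimates}
\subsection{Gauge transform}
To each $u\in\dot H^{1/2}$ we attach
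\begin{equation}\label{def}
g=e^{-i\partial_x^{-1}u},\qquad z=g\,u^+,\qquad v=P_+z,\qquad
N=iP_0(u^2)\,v-2P_+\bigl(g\,\partial_xP_-|z|^2\bigr).
\end{equation}
Since $u$ is real, we have $|g|=1$ and $|z|=|u^+|$. Note that $z$, $v$ and $N$
vanish when $u=0$.

\begin{lem}\label{lemG}
If $u$ is a mean zero solution of \eqref{bo} on $[0,T]$, then $v\in C_TL^2$ and
\begin{equation}\label{eqv}
v_t-iv_{xx}=N .
\end{equation}
\end{lem}

\begin{proof}
Set $L=\partial_t-i\partial_x^2$. Suppose first that $u$ is a real, mean zero
trigonometric polynomial with $C^1$ coefficients, and that
\begin{equation}\label{forced}
u_t+\Hil u_{xx}=\partial_x(u^2+\rho),\qquad P_0\rho=0 .
\end{equation}
With $m=P_0(u^2)$, we have
$\partial_t\partial_x^{-1}u=i(u^+_x-u^-_x)+u^2-m+\rho$. Moreover $g_x=-iug$,
$g_{xx}=-(iu_x+u^2)g$ and $P_+(u^2)=(u^+)^2+2P_+|u^+|^2$. Hence
\[
Lg=g\,(im-2u^-_x-i\rho),\qquad
Lu^+=\partial_x\bigl((u^+)^2+2P_+|u^+|^2+\rho^+\bigr).
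\]
We insert these formulas in $Lz=u^+Lg+gLu^+-2g\,u\,u^+_x$ and use
\[
2u^-_xu^++2u\,u^+_x=\partial_x\bigl((u^+)^2+2|u^+|^2\bigr).
\]
The terms $(u^+)^2$ cancel, and we are left with
\begin{equation}\label{eqz}
Lz=imz-2g\,\partial_xP_-|u^+|^2+g\,(\rho^+_x-i\rho u^+).
\end{equation}

Now let $u$ be a mean zero solution. Then $u_K=\Pi_Ku$ satisfies \eqref{forced}
with $\rho_K=(1-P_0)(\Pi_K(u^2)-u_K^2)$. As $K\to\infty$, we have $u_K\to u$ in
$C_TH^{1/3}$. By \eqref{prod} and \eqref{exp}, it follows that $g_K\to g$ in
$C_TH^1$, and that $z_K\to z$, $|u_K^+|^2\to|u^+|^2$ and $\rho_K\to0$ in
$C_TL^2$. Multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$, by
duality, and $L^1\subset H^{-1}$. So the right-hand side of \eqref{eqz} converges
in $C_TH^{-1}$, and \eqref{eqz} holds for $u$ with $\rho=0$. Applying $P_+$ gives
\eqref{eqv}.
\end{proof}

Given two functions $u_1$ and $u_2$, we write $g_j,z_j,v_j,N_j$ for the
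corresponding quantities \eqref{def}. The symbol $\delta$ denotes differences:
$\delta u=u_1-u_2$, $\delta g=g_1-g_2$, and so on. The next proposition contains
all the nonlinear estimates.

\begin{pro}\label{NON}
Let $s\ge1/2$ and let $u_1,u_2\in\dot H^s$ satisfy $\|u_j\|_s\le R$. Then, with
constants depending only on $s$ and $R$,
\begin{gather}
\|\delta z\|_s+\|Q\,\delta z\|_1+\|\delta N\|_{1/3}\lesssim\|\delta u\|_s,
\label{n1}\\
\|\delta N\|_s\lesssim\bigl(1+\|z_1\|_{L^\infty}+\|z_2\|_{L^\infty}\bigr)
\|\delta u\|_s+\|\delta z\|_{L^\infty}\qquad\text{if } z_1,z_2\in L^\infty,
\label{n2}\\
\|\delta u\|_s\lesssim\|\delta v\|_s+\|\delta u\|_{-1}.\label{n3}
\end{gather}
\end{pro}

\subsection{Proof of Proposition \ref{NON}}
{\it Proof of \eqref{n1}.} Say that a quantity is \emph{Lipschitz in $H^r$} if it
defines a bounded Lipschitz map from the ball of radius $R$ in $\dot H^s$ to
$H^r$. Bounded bilinear operations preserve this property. By \eqref{exp}, $g$ is
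Lipschitz in $H^{s+1}\subset H^{3/2}$. It follows in turn that
\begin{itemize}\setlength{\itemsep}{0pt}
\item $z$, $v$ and $P_0(u^2)v$ are Lipschitz in $H^s$, by \eqref{prod};
\item $Qz=Q(gu^+)$ is Lipschitz in $H^1$, by \eqref{hankel} with $(a,b)=(1,0)$;
\item $|z|^2$ is Lipschitz in $H^{1/3}$, by \eqref{prod} with $a=b=1/2$;
\item $P_+(g\,\partial_xP_-|z|^2)$ is Lipschitz in $H^{1/3}$, by \eqref{hankel}
with $(a,b)=(1/3,2/3)$.
\end{itemize}

\noindent{\it Proof of \eqref{n2}.} The term $P_0(u^2)v$ has just been treated.
For the other term we use \eqref{hankel} with $(a,b)=(s,1/2)$:
\[
\bigl\|\delta P_+(g\,\partial_xP_-|z|^2)\bigr\|_s\lesssim
\|\delta g\|_{s+1}\,\|z_1\bar z_1\|_{1/2}
+\|g_2\|_{s+1}\,\|\bar z_1\,\delta z+z_2\,\overline{\delta z}\|_{1/2}.
\]
We apply \eqref{moser} to the three products. This gives \eqref{n2}, since
$\|g_2\|_{s+1}+\|z_j\|_{1/2}\lesssim1$ and
$\|\delta g\|_{s+1}+\|\delta z\|_{1/2}\lesssim\|\delta u\|_s$.

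\medskip
\noindent{\it Proof of \eqref{n3}.} From
$\delta v=P_+(g_1\,\delta u^+)+P_+(u_2^+\,\delta g)$ we get
\[
\delta u^+=\bar g_1\bigl[\delta v+Q(g_1\,\delta u^+)-P_+(u_2^+\,\delta g)\bigr].
\]
By \eqref{prod}, by \eqref{hankel} with $(a,b)=(s,0)$, and by \eqref{exp} with
$r=s-1/2$,
\[
\|\delta u\|_s\lesssim\|\delta v\|_s+\|g_1\|_{s+1/2}\|\delta u\|_0
+\|u_2\|_s\|\delta g\|_{s+1/2}\lesssim\|\delta v\|_s+\|\delta u\|_{s-1/2}.
\]
We absorb the last term using
$\|f\|_{s-1/2}\le\varepsilon\|f\|_s+C_\varepsilon\|f\|_{-1}$. \qed

\section{Global existence in the energy space}
The construction is the usual Galerkin one.

\begin{pro}\label{EX}
For $u_0\in\dot H^{1/2}$ with $\|u_0\|_{1/2}\le R$, equation \eqref{bo} has a
solution on $\R$ with $u(0)=u_0$ and $\sup_{t\in\R}\|u(t)\|_{1/2}\le C(R)$.
\end{pro}

\begin{proof}
Consider the ordinary differential equation, on the range of $\Pi_K$,
\[
\partial_tu^K=\partial_x\bigl(-\Hil\partial_xu^K+\Pi_K[(u^K)^2]\bigr),\qquad
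u^K(0)=\Pi_Ku_0 .
\]
Pairing it with $u^K$, and then with the expression in parentheses, shows that it
conserves
\[
M(f)=\int_\T f^2\qquad\text{and}\qquad
E(f)=\frac12\sum_n|n|\,|\hat f(n)|^2-\frac13\int_\T f^3 .
\]
By \eqref{prod} and interpolation,
$|\int_\T f^3|\lesssim\|f\|_0\|f\|_{1/3}^2\le\|f\|_0^{5/3}\|f\|_{1/2}^{4/3}$.
Since $4/3<2$, the solution $u^K$ is global and $\|u^K(t)\|_{1/2}\le C(R)$. Hence
$\partial_tu^K$ is bounded in $H^{-3/2}$, and $(u^K)$ is equicontinuous in
$H^{1/3}$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $H^{1/3}$,
locally uniformly in time, to some $u$ with $\|u(t)\|_{1/2}\le C(R)$. Along this
subsequence $(u^K)^2\to u^2$ in $L^2$, locally uniformly in time. Thus $u$ solves
\eqref{bo}.
\end{proof}

\section{Continuity, uniqueness and Lipschitz bound}
\begin{pro}\label{LIP}
Let $s\ge1/2$ and $R,T>0$. Let $u_1,u_2$ be mean zero solutions of \eqref{bo} on
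$[0,T]$ with $\|u_j\|_{L^\infty_TH^s}\le R$. Then
$u_j\in C_TH^s\cap L^2_TL^\infty$ and
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|u_1(t)-u_2(t)\|_s\le C(s,R,T)\,\|u_1(0)-u_2(0)\|_s .
\end{equation}
\end{pro}

\begin{proof}
Constants may depend on $s$, $R$ and $T$. For $0<t\le T$ we set
\[
D(t)=\|\delta u(0)\|_s+\|\delta u\|_{L^2_tH^s},
\]
which is finite by assumption. By Lemma \ref{lemG},
$(\partial_t-i\partial_x^2)\delta v=\delta N$.

We first use this equation in $H^{1/3}$. Since $z=v+Qz$ and
$H^1\subset L^\infty$, estimates \eqref{str} and \eqref{n1} give
\begin{equation}\label{zinf}
\|\delta z\|_{L^2_tL^\infty}\lesssim
\|\delta v(0)\|_{1/3}+\|\delta N\|_{L^1_tH^{1/3}}+\|Q\,\delta z\|_{L^2_tH^1}
\lesssim D(t).
\end{equation}
Applied to the pair of solutions $(u_j,0)$, this yields
$\|z_j\|_{L^2_TL^\infty}\lesssim1$. As $|u_j|\le2|z_j|$, we also have
$u_j\in L^2_TL^\infty$.

Next we use the same equation in $H^s$. By \eqref{n2}, the Cauchy-Schwarz
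inequality in time and the two bounds just obtained,
\begin{equation}\label{NL1}
\|\delta N\|_{L^1_tH^s}\lesssim D(t).
\end{equation}
So \eqref{energy} and \eqref{n1} give $\|\delta v(t)\|_s\lesssim D(t)$. On the
other hand, \eqref{prod} shows that
\[
\|\partial_x(u_1^2-u_2^2)\|_{-1}\le\|(u_1+u_2)\,\delta u\|_0
\lesssim\|\delta u\|_s ,
\]
so that \eqref{bo} and \eqref{energy} give $\|\delta u(t)\|_{-1}\lesssim D(t)$.
By \eqref{n3} we conclude that $\|\delta u(t)\|_s\lesssim D(t)$, that is,
\[
\|\delta u(t)\|_s^2\lesssim\|\delta u(0)\|_s^2+\int_0^t\|\delta u(t')\|_s^2\,dt'.
\]
Gronwall's lemma proves \eqref{lip}.

Finally, \eqref{NL1} for the pair $(u_j,0)$ shows that $N_j\in L^1_TH^s$. Hence
$v_j\in C_TH^s$ by \eqref{energy}. We already know that $u_j\in C_TH^{-1}$, so
\eqref{n3}, applied to the two functions $u_j(t)$ and $u_j(t')$, shows that
$u_j\in C_TH^s$.
\end{proof}

\section{Proof of Theorem \ref{main}}
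{\it Mean zero data.} Let $u_0\in\dot H^{1/2}$ and let $u$ be given by
Proposition \ref{EX}. We apply Proposition \ref{LIP} with $s=1/2$ on arbitrary
bounded time intervals. It shows that $u$ is unique in $L^\infty_TH^{1/2}$ and
that
\begin{equation}\label{class}
u\in C_b(\R;H^{1/2})\cap L^2_{\rm loc}(\R;L^\infty).
\end{equation}
We claim that, for every $s\ge1/2$,
\begin{equation}\label{bound}
u_0\in\dot H^s,\quad\|u_0\|_s\le R\quad\Longrightarrow\quad
\|u\|_{L^\infty_TH^s}\le C(s,R,T).
\end{equation}
This is true for $s=1/2$. Assume it for some $s$, and let
$u_0\in\dot H^{s+\theta}$ with $0<\theta<1$ and $\|u_0\|_{s+\theta}\le R$. The
translate $\tau_yu$ is a solution with the same $H^s$ norm as $u$, so \eqref{lip}
gives
\[
\|\tau_yu(t)-u(t)\|_s\le C\,\|\tau_yu_0-u_0\|_s,\qquad y\in\R,\quad0\le t\le T .
\]
We square, integrate against $|y|^{-1-2\theta}dy$ and use \eqref{diff}. Since $u$
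has mean zero, the result is $\|u(t)\|_{s+\theta}\le C\|u_0\|_{s+\theta}$. Thus
\eqref{bound} holds for $s+\theta$, and by iteration for all $s\ge1/2$.
Proposition \ref{LIP} now shows that $u\in C_TH^s$ when $u_0\in\dot H^s$, and
that the flow-map is Lipschitz on bounded subsets of $\dot H^s$.

\medskip
\noindent{\it General data.} The formula
\[
u(t)=\tau_{2ct}\,\tilde u(t)+c
\]
is a bijection between the mean zero solutions $\tilde u$ of \eqref{bo} and the
solutions $u$ with mean $c$. Translations form a strongly continuous group of
isometries of $H^s$. So existence, uniqueness, \eqref{class}, continuity in time
and the Lipschitz bound all carry over to data with mean $c$. If
$u_{0,k}\to u_0$ in $H^s$, then the means $c_k$ tend to $c$, and
\[
\|u_k(t)-u(t)\|_s\le\|\tilde u_k(t)-\tilde u(t)\|_s
+\|\tau_{2(c_k-c)t}\,\tilde u(t)-\tilde u(t)\|_s+|c_k-c| .
\]
The right-hand side tends to zero uniformly on $[0,T]$, by the mean zero case and
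the compactness of $\tilde u([0,T])$ in $H^s$. Hence the flow-map is continuous.

\medskip
\noindent{\it Membership in $X^{1/2,0}_T$.} By \eqref{class} and \eqref{moser},
$u^2\in L^2_{\rm loc}(\R;H^{1/2})$. Take $\psi\in C_c^\infty(\R)$ equal to $1$ on
$[0,T]$, and set $f=\psi(t)V(-t)u(t)$. Then $f\in L^2(\R;H^{1/2})$ and
\[
f_t=V(-t)\bigl(\psi'u+\psi\,\partial_x(u^2)\bigr)\in L^2(\R;H^{-1/2}).
\]
If $\omega$ denotes the time frequency, the inequality
$2\jb\omega\le\jb n+\jb\omega^2\jb n^{-1}$ and Plancherel's theorem give
$f\in H^{1/2}(\R;L^2)$. Thus $u\in X^{1/2,0}_T$. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{lemS}}
We recall Zygmund's argument. If $\varphi=\sum_{n>0}a_ne^{inx}$, then
\[
(V(t)\varphi)^2=\sum_{j,k>0}a_ja_k\,e^{i(j+k)x-i(j^2+k^2)t}.
\]
The numbers $j+k$ and $j^2+k^2$ determine $(j,k)$ up to order. So Parseval's
identity in $(t,x)\in\T^2$ gives
$\|V(t)\varphi\|_{L^4(\T^2)}^4\le2\|\varphi\|_0^4$. We apply this to
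$\jb{\partial_x}^{1/3}\varphi$ and use the Sobolev embedding
$\|h\|_{L^\infty}\lesssim\|\jb{\partial_x}^{1/3}h\|_{L^4}$, which holds because
$1/3>1/4$. Since $V$ is $2\pi$-periodic in time, we obtain
\[
\|V(\cdot)\varphi\|_{L^2_TL^\infty}\le
T^{1/4}\|V(\cdot)\varphi\|_{L^4_TL^\infty}\le C_T\|\varphi\|_{1/3}.
\]
Duhamel's formula and Minkowski's inequality now give \eqref{str}. \qed

\subsection{Proof of Lemma \ref{lemP}}
By the Cauchy-Schwarz inequality, \eqref{prod} holds as soon as
\[
\sup_n\sum_k\frac{\jb n^{2c}}{\jb k^{2a}\jb{n-k}^{2b}}<\infty .
\]
Since $\jb n\le2\max(\jb k,\jb{n-k})$ and $a,b\ge c$, the summand is at most a
constant times $\min(\jb k,\jb{n-k})^{-2(a+b-c)}$. This is summable in $k$,
uniformly in $n$, because $2(a+b-c)>1$.

Estimate \eqref{moser} follows from \eqref{diff} with $r=0$ and $\theta=1/2$,
together with $\tau_y(fh)-fh=\tau_yf\,(\tau_yh-h)+h\,(\tau_yf-f)$.

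For \eqref{hankel}, the Cauchy-Schwarz inequality in $k$ gives
\begin{align*}
\|P_+(fh^-)\|_a^2
&=\sum_{n\ge1}\jb n^{2a}\Bigl|\sum_{k\ge1}\hat f(n+k)\hat h(-k)\Bigr|^2
\le\|h\|_{-b}^2\sum_{n,k\ge1}\jb n^{2a}\jb k^{2b}|\hat f(n+k)|^2\\
&\le\|h\|_{-b}^2\sum_{j\ge1}\jb j^{2a+2b+1}|\hat f(j)|^2 ,
\end{align*}
since at most $j$ pairs $(n,k)$ have sum $j$. The same computation, with all
frequencies reversed and $n\ge0$, bounds $Q(fh^+)$. \qed

\end{document}
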